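\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{redrule}{Reduction Rule}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\fee}{fee}
\DeclareMathOperator{\opt}{opt}
\newcommand{\probWS}{\textsc{Whitney Switches}\xspace}
\newcommand{\probRS}{\textsc{Sorting by Reversals}\xspace}

\begin{document}
\title{Approximation of Whitney Switches and Sorting by Reversals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
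By Whitney's theorem, two $2$-connected graphs with the same cycle matroid are related by a sequence of Whitney switches. Finding a shortest such sequence generalizes the classical problem of sorting an unsigned permutation by reversals, for which Berman, Hannenhalli, and Karpinski gave a $1.375$-approximation in 2002. Fomin and Golovach asked whether this ratio can be attained for Whitney switches. We show that it can be beaten: both problems admit a deterministic polynomial-time approximation with ratio $21/16=1.3125$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{Whitney switch} cuts a $2$-connected graph along a separating pair of vertices, turns one side over, and glues the two sides back together. This operation does not change which sets of edges form cycles. Whitney~\cite{Whitney33} proved that it accounts for all pairs of $2$-connected graphs with the same cycles. More precisely, let $\varphi\colon E(G)\to E(H)$ be a \emph{$2$-isomorphism}, that is, a bijection preserving cycles in both directions. Then some sequence of switches turns $G$ into a graph that is \emph{$\varphi$-isomorphic} to $H$, meaning that $\varphi$ is induced by a graph isomorphism. Truemper~\cite{Truemper80} showed that $|V(G)|-2$ switches are enough. We are interested in the optimization version of the problem introduced by Fomin and Golovach~\cite{FG}.

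\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\probWS\\[3pt]
\begin{tabular}{@{}lp{0.85\textwidth}@{}}
\emph{Input:} & $2$-connected graphs $G$ and $H$ and a $2$-isomorphism $\varphi\colon E(G)\to E(H)$.\\
\emph{Task:} & Find a shortest sequence of Whitney switches that makes $G$ $\varphi$-isomorphic to $H$.
\end{tabular}
\end{minipage}}
\end{center}

If $G$ is a cycle, then a switch reverses a segment of its edges. Thus this special case is the circular version of \probRS, the basic problem of the theory of genome rearrangements, which asks for a shortest sequence of reversals of intervals that sorts a given unsigned permutation. \probRS is NP-hard~\cite{Caprara97}, even to approximate within $\frac{1237}{1236}-\eps$~\cite{BK99}. Its approximation ratio was reduced from $2$~\cite{KS95} to $7/4$~\cite{BP96}, then to $3/2$~\cite{Christie98}, and in 2002 to $11/8$ by Berman, Hannenhalli, and Karpinski~\cite{BHK02}. We know of no published improvement since then.

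Fomin and Golovach gave a linear kernel for \probWS and asked whether the ratio $11/8$ extends from permutations to arbitrary $2$-connected graphs. Our main result answers this question with a smaller ratio.

\begin{theorem}\label{thm:main}
\probWS and \probRS admit deterministic polynomial-time $\frac{21}{16}$-approximation algorithms.
\end{theorem}

The proof gives the ratio $\alpha+\eps$ for every fixed $\eps>0$, where throughout the paper
\[
\alpha=\frac{248}{189}=1.31216\ldots
\]
The running time is a polynomial of large degree, and we make no attempt to optimize it.

\medskip
\noindent\textbf{Related work.}
Signed permutations can be sorted optimally in polynomial time by the algorithm of Hannenhalli and Pevzner~\cite{HP99}. For unsigned permutations, the difficulty is in choosing the signs, which essentially amounts to decomposing the \emph{breakpoint graph}~\cite{BP96} into many alternating cycles. The algorithms of Christie~\cite{Christie98}, Caprara and Rizzi~\cite{CR02}, Lin and Jiang~\cite{LJ04}, Berman, Hannenhalli, and Karpinski~\cite{BHK02}, and Chen~\cite{Chen13} do this by packing short cycles, and we follow the same plan. A ratio below $4/3$ cannot be obtained by counting only cycles with four and six edges, so we pack cycles with eight edges as well.

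Local search for set packing goes back to Hurkens and Schrijver~\cite{HS89} and, for weighted sets, to Arkin and Hassin~\cite{AH98}; see~\cite{Berman00,Cygan13,WYY26} for later developments. Guiding the search by weights that differ from the objective is an idea used by Berman~\cite{Berman00}. Our weights come from a quadratic program of the type studied by Motzkin and Straus~\cite{MS65}. Averaging the number of conflicts over a fractional solution is familiar from the work of Bar-Yehuda et al.~\cite{BHNSS06}, and using a rounding algorithm as a separation oracle is the round-or-cut method of Carr et al.~\cite{CFLP00}. The translation of Whitney switches into reversals of partially signed permutations along the Tutte decomposition is due to Fomin and Golovach~\cite{FG}.

\medskip
\noindent\textbf{Overview of the proof of Theorem~\ref{thm:main}.}
Both problems reduce, with an arbitrarily small loss, to decomposing a breakpoint graph. A decomposition is a choice of one of two signs at every vertex. To get the ratio $\alpha$, we have to find at least $\alpha-(\alpha-1)\ell$ cycles for each cycle with $2\ell$ edges in an optimal decomposition. The critical case is that of \emph{squares}, the cycles with four edges. We combine two algorithms.

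The first is a local search. In its worst case, every chosen cycle has the wrong sign at every vertex. However, a cycle drawn from a fractional solution disagrees with this fractional solution on at most half of its vertices on average. We exploit this by computing the weights for the search from a fractional solution, which is corrected whenever the search returns too few cycles. This handles all lengths simultaneously, but yields only $2/3$ for each square, which corresponds to the ratio $4/3$. The analysis is better for \emph{mixed} squares, which have both right and wrong signs.

The second algorithm is geometric. If no two squares share a pair of consecutive edges, then the squares tile a surface with boundary whose interior is flat. We cut this surface into bounded pieces, solve the pieces independently, and obtain $5/6$ of an optimal packing of squares. The two algorithms complement each other: of two squares that do share consecutive edges, at least one is mixed, whatever the optimal solution is. Therefore, the gain of the first algorithm pays for the squares that have to be discarded before running the second.

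\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} contains definitions and the known results that we use. In Section~\ref{sec:reversals}, we reduce sorting by reversals to the decomposition problem. The algorithm for squares is given in Section~\ref{sec:squares} and is combined with local search in Section~\ref{sec:decomp}. In Section~\ref{sec:whitney}, we pass from permutations to graphs. Open problems are discussed in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\eps>0$ is a small constant such that $1/\eps$ is an integer. The notation $\Oh(\cdot)$ hides only absolute constants, and \emph{bounded} means bounded by a function of $\eps$.

\medskip
\noindent\textbf{Permutations.}
A \emph{partially signed permutation} is a permutation $\pi=(\pi_1,\ldots,\pi_n)$ of $\{1,\ldots,n\}$ in which some elements carry a sign $+$ or $-$. A \emph{reversal} reverses an interval and changes all signs in it. We write $d(\pi)$ for the minimum number of reversals needed to obtain the increasing order without negative elements. A \emph{signing} of $\pi$ is obtained by giving signs to all unsigned elements. Clearly, $d(\pi)$ is the minimum of $d(\sigma)$ over the signings $\sigma$ of $\pi$. We put $\pi_0=0$ and $\pi_{n+1}=n+1$ and regard these two elements as positive. A \emph{common interval} is an interval of $\pi$ whose elements form a set of consecutive integers.

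\medskip
\noindent\textbf{Breakpoint graphs.}
A \emph{breakpoint graph} is a multigraph with black and gray edges that has no monochromatic cycle and in which every vertex is incident either to one edge of each color or to two edges of each color. We denote by $m$ the number of its black edges. A \emph{corner} at a vertex $v$ is a pair of a black and a gray edge incident to $v$. The four corners at a vertex of degree four form two pairs of disjoint corners. We give the sign $+$ to one pair and the sign $-$ to the other. Thus, distinct corners at $v$ with a common edge have opposite signs. The only corner at a vertex of degree two gets the sign $+$.

From now on, a \emph{cycle} of a breakpoint graph is a closed trail whose edges alternate in color. Its \emph{length} $\ell(C)$ is the number of its black edges, so $C$ uses $2\ell(C)$ corners. Distinct cycles \emph{conflict}, written $C\sim C'$, if they have a common edge. A \emph{packing} is a family of cycles without conflicts, and a \emph{decomposition} is a packing that covers all edges. Every packing extends to a decomposition, because the uncovered edges again form a breakpoint graph. The \emph{cost} of a decomposition $\cD$ is
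\[
m-|\cD|=\sum_{C\in\cD}(\ell(C)-1).
\]

For a partially signed permutation $\pi$, take the vertices $0,\ldots,n+1$, the black edges $\pi_i\pi_{i+1}$ and the gray edges $\{i,i+1\}$ for $0\le i\le n$. Here $m=n+1$. An element $i\in\{1,\ldots,n\}$ is incident to black edges $L$ and $R$, leading to its left and right neighbors, and to gray edges $D$ and $U$, leading to $i-1$ and $i+1$. These edges can be paired in three ways, which we call \emph{states}:
\[
+\;=\{LD,RU\},\qquad -\;=\{LU,RD\},\qquad 0\;=\{LR,DU\}.
\]
The breakpoint graph $B(\pi)$ is obtained by splitting every signed element into two vertices of degree two according to its sign. The decompositions of $B(\pi)$ correspond to the signings of $\pi$. We write $c(\sigma)$ for the number of cycles in the decomposition given by a signing $\sigma$.

\medskip
\noindent\textbf{Signed permutations.}
We use the Hannenhalli--Pevzner theory in the formulation of Bergeron, Mixtacki, and Stoye~\cite{BMS04}. Let $\sigma$ be a signed permutation, extended by $0$ and $n+1$. A common interval with the elements $i,\ldots,j$, where $i<j$, is \emph{framed} if it has the form $(+i,\ldots,+j)$ or $(-j,\ldots,-i)$. A \emph{component} is a framed interval that is not the union of two shorter ones. A black edge \emph{belongs} to the smallest component containing both its ends. A component is \emph{bad} if it has at least three elements and the ends of the black edges belonging to it all have the same sign. Let $h(\sigma)$ be the number of inclusion minimal bad components. Note that whether an interval is a minimal bad component depends only on the signs inside this interval.

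\begin{proposition}[\cite{HP99,BMS04}]\label{prop:hp}
Let $\sigma$ be a signed permutation.
\begin{itemize}
\item[(i)] If two components have more than one common element, then one contains the other.
\item[(ii)] At least three black edges belong to a bad component. The cycles through them have length at least two and use only edges with both ends in the component.
\item[(iii)] $m-c(\sigma)+h(\sigma)\le d(\sigma)\le m-c(\sigma)+h(\sigma)+2$, and a shortest sorting sequence can be found in polynomial time.
\end{itemize}
\end{proposition}

\begin{proposition}[\cite{HP96,KS94}, see also {\cite[Section~3]{FG}}]\label{prop:strips}
Suppose that a signed permutation contains the interval $(+i,+(i+1),+(i+2))$ or $(-(i+2),-(i+1),-i)$. Then changing signs inside this interval does not decrease $d$, and contracting the interval to one element of the same sign does not change $d$.
\end{proposition}

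\noindent\textbf{Tutte decomposition.}
The input graphs of \probWS are simple, and we identify each edge of $G$ with its image under $\varphi$. We need the following consequences of the decomposition of Tutte~\cite{Tutte66,HT73}.

\begin{proposition}[{\cite[Section~2 and Lemmas~8--10]{FG}}]\label{prop:tutte}
In polynomial time, one can add edges to $G$ and $H$ and extend $\varphi$, without changing the set of solutions, and construct a tree $T$ with color classes $W_2$ and $W_{\ge3}$ such that the following holds.
\begin{itemize}
\item[(i)] Each $t\in W_{\ge 3}$ is assigned subgraphs $G_t\subseteq G$ and $H_t\subseteq H$ with the same edges. Either both are cycles, or they are $3$-connected and $\varphi$-isomorphic.
\item[(ii)] Each $z\in W_2$ is assigned its own edge $e_z$. The graph $G$ is obtained from the disjoint union of the graphs $G_t$ by identifying, for each $z$, the copies of $e_z$ in the graphs $G_t$ with $t\in N_T(z)$. The same holds for $H$.
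\item[(iii)] The separating pairs of $G$ are the ends of the edges $e_z$ and the pairs of nonadjacent vertices of those $G_t$ that are cycles.
\end{itemize}
The same description, with the same tree, applies to every graph obtained from $G$ by switches.
\end{proposition}

\section{Sorting by reversals}\label{sec:reversals}

The core of the paper is the following theorem, which is proved in Sections~\ref{sec:squares} and~\ref{sec:decomp}.

\begin{theorem}\label{thm:decomp}
For every $\eps>0$, there is a polynomial algorithm that, given a breakpoint graph $B$, finds a decomposition of cost at most $\alpha\cdot\opt(B)+\eps m$, where $\opt(B)$ is the minimum cost of a decomposition of $B$.
\end{theorem}

In this section we derive from it an algorithm for permutations. The obstacle is that a cheap decomposition may have many bad components. We show that almost all of them are confined to small intervals, which can be treated by brute force.

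\begin{lemma}\label{lem:blocks}
A partially signed permutation $\pi$ can be partitioned in polynomial time into common intervals of bounded size, called \emph{blocks}, such that for every signing of $\pi$, all but at most $2\eps m+2$ minimal bad components are contained in blocks.
\end{lemma}

\begin{proof}
Among the common intervals of $(\pi_1,\ldots,\pi_n)$ with at most $1/\eps$ elements, take the inclusion maximal ones and order them from left to right. There are at most $n$ of them and they cover $\pi$. Split this sequence into maximal \emph{runs} in which consecutive intervals intersect. Split each run into groups of $1/\eps$ consecutive intervals, where the last group may be smaller. Let $J_1,J_2,\ldots$ be the unions of the groups, and let $J_0=\emptyset$. If two common intervals intersect and neither contains the other, then their union and their differences are common intervals. Hence the sets $J_i\setminus J_{i-1}$ are common intervals of size at most $1/\eps^2$. These are the blocks. At most $\eps m$ black edges join two blocks of the same run.

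By Proposition~\ref{prop:hp}(i), distinct minimal bad components have no common black edge. Therefore, at most $\eps m$ of them have more than $1/\eps$ elements, at most two contain $0$ or $n+1$, and at most $\eps m$ contain a black edge joining two blocks of the same run. Each of the others lies within a run, and hence within a block.
\end{proof}

\begin{theorem}\label{thm:reversals}
For every $\eps>0$, there is a polynomial algorithm that sorts a partially signed permutation $\pi$ by at most $(\alpha+\eps)d(\pi)$ reversals.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:hp}(iii), it is sufficient to find a signing $\sigma$ with $d(\sigma)\le(\alpha+\Oh(\eps))d(\pi)$. We first apply the following rule exhaustively. It preserves $d(\pi)$ by Proposition~\ref{prop:strips}, and a signing of the reduced permutation gives a signing of the original one with the same distance.

\begin{redrule}
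If $\pi$ has an interval $(i,i+1,i+2)$ without negative elements, then contract it to one positive element. If $\pi$ has an interval $(i+2,i+1,i)$ without positive elements, then contract it to one negative element.
\end{redrule}

Now no signing has two consecutive black edges $\pi_{i-1}\pi_i$ and $\pi_i\pi_{i+1}$, where $1<i<n$, that both lie in cycles of length one. Hence $d(\pi)\ge(n-2)/4$. If $n\le1/\eps$, we try all signings. So we may assume that $m=\Oh(d(\pi))$ and $\eps m\ge1$.

We apply Lemma~\ref{lem:blocks}. Like a single element, a block $X$ is joined to the rest of the graph by four edges $L,R,D,U$. Given a signing $\tau$ of $X$, the edges inside $X$ form some number $c_X(\tau)$ of cycles and two, possibly empty, trails that pair up these four edges. This pairing is the \emph{state} of $\tau$. Put $w_X(\tau)=|X|-1-c_X(\tau)$, and let $h_X(\tau)$ be the number of minimal bad components inside $X$. Let $k_X$ be the minimum of $w_X+h_X$, and let $M_X\subseteq\{+,-,0\}$ be the set of states of the signings attaining it. All this is computed by brute force.

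Contract every block to a vertex. An assignment $s$ of states to the blocks partitions the edges of the contracted graph into closed trails. Let $Q(s)$ be the number of black edges of this graph minus the number of these trails. Changing one state changes $Q$ by at most one. If a signing $\sigma$ gives the states $s$, then
\[
e(\sigma):=m-c(\sigma)+\sum_Xh_X(\sigma)=Q(s)+\sum_X\bigl(w_X(\sigma)+h_X(\sigma)\bigr).
\]
If a block has its state outside $M_X$, then signing it optimally decreases the last sum by at least one and increases $Q$ by at most one. Together with Proposition~\ref{prop:hp}(iii), this gives
\begin{equation}\label{eq:mu}
\mu+\sum_Xk_X=\min_\sigma e(\sigma)\le d(\pi),\qquad\text{where }\mu=\min\Bigl\{Q(s): s\in\prod_XM_X\Bigr\}.
\end{equation}

\begin{claim}\label{cl:gadget}
For each block $X$, there is a partially signed permutation $X'$ with $|X'|\le3|X|$ such that $k'_X:=\min w_{X'}\le k_X$ and the states attaining this minimum form exactly the set $M_X$.
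\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:gadget}]
By Proposition~\ref{prop:hp}(ii), $h_X(\tau)>0$ implies $w_X(\tau)\ge2$. So if $k_X\le1$, then we can take $X'=X$. Otherwise we use the following table, in which the elements written without a sign are unsigned.
\[
\begin{array}{c|ccccccc}
M_X&\{+\}&\{-\}&\{+,-\}&\{0\}&\{+,0\}&\{-,0\}&\{+,-,0\}\\\hline
X'&(+1)&(-1)&(1)&(-1,-2)&(-1,2)&(2,+1)&(1,3,+2)\\
k'_X&0&0&0&1&1&1&2
\end{array}
\]
By inspection, no signing of these permutations has a cycle inside $X'$, and the states of the signings are exactly the listed ones.
\end{proof}

Substitute $X'$ for each block $X$, and denote the resulting permutation by $\pi'$. The contracted graph does not change, and the argument for~\eqref{eq:mu} shows that $\opt(B(\pi'))=\mu+\sum_Xk'_X$. By Theorem~\ref{thm:decomp}, we find a decomposition of $B(\pi')$ of cost $a\le\alpha(\mu+\sum_Xk'_X)+3\eps m$. Replacing each state outside $M_X$ by a state in $M_X$, we obtain $s\in\prod_XM_X$ with $Q(s)\le a-\sum_Xk'_X$. We sign each block of $\pi$ optimally, with the state prescribed by $s$. Since $k'_X\le k_X$, the resulting signing $\sigma$ satisfies
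\[
e(\sigma)\le a+\sum_X(k_X-k'_X)\le\alpha\Bigl(\mu+\sum_Xk_X\Bigr)+3\eps m\le\alpha\, d(\pi)+3\eps m.
\]
By Lemma~\ref{lem:blocks} and Proposition~\ref{prop:hp}(iii), $d(\sigma)\le e(\sigma)+2\eps m+4\le(\alpha+\Oh(\eps))d(\pi)$.
\end{proof}

\section{Packing squares}\label{sec:squares}

In this section, $B$ is a breakpoint graph without parallel edges. A \emph{square} is a cycle of length two. It has four distinct vertices. Two distinct squares are \emph{twins} if they have a common corner. Our aim is the following lemma.

\begin{lemma}\label{lem:squares}
For every $\eps>0$, there is a polynomial algorithm that, given a family $\cS$ of squares without twins, finds a packing of size at least $\frac56\nu-\eps|\cS|$, where $\nu$ is the maximum size of a packing contained in $\cS$.
\end{lemma}

Fix such a family $\cS$. Every edge of $B$ lies in at most two squares of $\cS$. Two squares of $\cS$ share at most one edge: two common adjacent edges would form a common corner, and two common opposite edges would give a monochromatic $4$-cycle. Two squares of $\cS$ with a common edge use corners of opposite signs at both ends of this edge.

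A vertex of degree four is \emph{flat} if all its corners are used by $\cS$. We will pass repeatedly from squares to flat vertices and back, so we treat them symmetrically. The \emph{faces} of a square are its four vertices, and the \emph{faces} of a flat vertex are the four squares through it. In both cases, there are four incident edges of $B$ arranged cyclically with alternating colors, and there is one face between every two consecutive edges.

A \emph{layer} is either a subset of $\cS$ or a set of flat vertices. For a layer $U$, let $\Gamma(U)$ be the graph on $U$ in which two elements are adjacent if they are incident to a common edge $e$ of $B$. This edge of $\Gamma(U)$ inherits the color of $e$, and it \emph{lies in} the two faces incident to $e$. The packings contained in $\cS$ are the independent sets of $\Gamma(\cS)$. A face is \emph{full} if it is a face of four elements of $U$. We denote by $U'$ the set of full faces. The following properties are immediate from the definitions.
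\begin{description}
\item[(L1)] Every vertex of $\Gamma(U)$ is incident to at most two edges of each color.
\item[(L2)] The edges lying in a full face form a $4$-cycle with alternating colors. If a face belongs to exactly $j$ elements of $U$, where $1\le j\le3$, then at most $j-1$ edges lie in it.
\item[(L3)] $U'$ is a layer, and two full faces are adjacent in $\Gamma(U')$ if and only if their $4$-cycles have a common edge.
\end{description}
By (L2), a face of $j$ elements contains at most $2j/3$ edges if it is not full, and $2j/3+4/3$ edges if it is full. Each element has four faces and each edge lies in two. Summing over the faces, we obtain
\begin{equation}\label{eq:edges}
3|E(\Gamma(U))|\le4|U|+2|U'|.
\end{equation}

We also need a substitute for bipartiteness that passes from $U'$ to $U$. An element $u$ and its face $f$ determine a corner. Let $\omega(u,f)=\omega(f,u)\in\mathbb Z_2$ be $0$ if this corner is positive and $1$ otherwise. For an edge $uu'$ of $\Gamma(U)$ lying in a face $f$, put
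\[
\omega(uu')=\omega(u,f)+\omega(u',f).
\]
This does not depend on the choice of $f$, because two squares with a common edge have opposite signs at both its ends. A graph with such edge labels is \emph{balanced} if its vertices have labels $\lambda\in\mathbb Z_2$ with $\lambda(u)+\lambda(u')=\omega(uu')$ for every edge $uu'$. On $\Gamma(\cS)$ we have $\omega\equiv1$, so its balanced subgraphs are exactly the bipartite ones.

A \emph{division} of $\Gamma(U)$ consists of subgraphs, called \emph{pieces}, that cover the vertices and partition the edges, and of a set $Y\subseteq U$ such that $P-Y$ is balanced for every piece $P$. We write $k(u)+1$ for the number of pieces containing $u$, and we put $K=\sum_{u\in U}k(u)$. The \emph{price} of the division is $3K+|Y|$.

First we deal with layers in which almost all faces are full.

\begin{lemma}\label{lem:flat}
For every $\eps>0$, there is $\delta\in(0,1)$ such that for every layer $U$ with $|U'|>(1-\delta)|U|$, one can find in polynomial time a division of $\Gamma(U)$ with bounded pieces and price at most $(1+\eps)|U|$.
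\end{lemma}

\begin{proof}
Choose $r$ with $(1+\eps/18)^r>(2r+1)^2$. Fewer than $4\delta|U|$ elements have a face that is not full. Mark all elements at distance at most $r$ from them. If $\delta$ is small enough, then at most $\eps|U|/18$ elements are marked.

Consider a walk of length at most $r$ from an unmarked element $u$. A gray edge followed by a black edge lies with it in a full face, so by (L2) they can be replaced by a black edge followed by a gray edge. Hence we may assume that all black edges of the walk come first. By (L1), at most $(2r+1)^2$ elements are at distance at most $r$ from $u$.

We now use the standard ball growing argument in the graph induced by the unmarked elements. Let $N_i$ be the ball of radius $i$ around one of its vertices. By the choice of $r$, there is $i<r$ with $|N_{i+1}|\le(1+\eps/18)|N_i|$. Mark $N_{i+1}\setminus N_i$, remove $N_{i+1}$, and repeat. In the end, at most $\eps|U|/9$ elements are marked in total, and the unmarked elements induce a graph with bounded components. Each such component, together with all edges incident to it, is a piece. Each remaining edge or uncovered vertex is a piece as well. Then $K\le3\cdot\eps|U|/9$, and we take $Y=U$.
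\end{proof}

\begin{lemma}\label{lem:division}
For every layer $U$, one can find in polynomial time a division of $\Gamma(U)$ with bounded pieces and price at most $(1+2\eps)|U|$.
\end{lemma}

\begin{proof}
Take $\delta$ from Lemma~\ref{lem:flat} and put $\eta=\delta\eps/9$. Let $\gamma_0=8$ and $\gamma_{i+1}=(1-\delta)\gamma_i+\delta\eps$. This sequence decreases to $\eps$, so $\gamma_i\le2\eps$ for some bounded $i$. We show by induction on $i$ how to find, for every layer $U$, a division of price at most $(1+\gamma_i)|U|$ whose pieces have size bounded in terms of $\eps$ and $i$. For $i=0$, the pieces are single edges and isolated vertices, and $Y=\emptyset$.

For the step from $i$ to $i+1$, we may assume that $\Gamma(U)$ is connected. Let $n=|U|$, $E=|E(\Gamma(U))|$, and $F=|U'|$. If $n\le1/\eta$, we use one piece and $Y=U$. If $F>(1-\delta)n$, we use Lemma~\ref{lem:flat}. Suppose that neither case applies.

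\begin{claim}\label{cl:indep}
The $4$-cycles of the full faces are linearly independent over $\mathbb Z_2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:indep}]
Suppose that a nonempty set of full faces covers every edge an even number of times. Every edge lies in two faces, so together with one face of an element $u$, the set contains all four faces of $u$. By connectivity, all faces are full. Then $F=n$, a contradiction.
\end{proof}

By induction, we find a division of $\Gamma(U')$ of price at most $(1+\gamma_i)F$. Let $X\subseteq U'$ consist of the faces that belong to only one of its pieces, and let $Z$ be obtained from $X$ by removing the set $Y$ of this division. Then $\Gamma(X)$ has bounded components, $\Gamma(Z)$ is balanced, and
\begin{equation}\label{eq:XZ}
2(F-|X|)+(F-|Z|)=3|U'\setminus X|+|X\setminus Z|\le(1+\gamma_i)F.
\end{equation}

\smallskip
\noindent\emph{The pieces.}
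For each component of $\Gamma(X)$, call the union of the $4$-cycles of its faces a \emph{cluster}. Every other edge of $\Gamma(U)$ is a cluster by itself. By (L3), the clusters are connected and edge-disjoint. They have bounded size, so each of them has common vertices with a bounded number of others. By cutting a spanning tree of their intersection graph, we group the clusters into $p$ connected pieces of bounded size, each consisting of at least $1/\eta$ clusters unless $p=1$. Since $E\le2n$, we have $p\le2\eta n+1\le3\eta n$.

A connected graph with $e$ edges and $f$ linearly independent cycles has at most $e-f+1$ vertices. The $4$-cycle of every face in $X$ is contained in a piece. Summing over the pieces and using Claim~\ref{cl:indep}, we obtain
\begin{equation}\label{eq:K}
n+K\le E-|X|+p.
\end{equation}

\smallskip
\noindent\emph{The set $Y$.}
Consider a piece $P$. For each of its vertices $u$, take the finest partition of the edges of $P$ at $u$ in which two edges lying in a common face from $Z$ are in the same class. Split $u$ into one copy for each class. The $4$-cycles of the faces from $Z$ survive, and the edges outside them become isolated edges.

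The split graph is balanced. Indeed, let $\lambda$ witness that $\Gamma(Z)$ is balanced. Give the copy of $u$ on the $4$-cycle of $f\in Z$ the label $\lambda(f)+\omega(u,f)$. If $f,f'\in Z$ share an edge at $u$, then
\[
\lambda(f)+\lambda(f')=\omega(ff')=\omega(u,f)+\omega(u,f'),
\]
so the label is well defined. The labels of the ends of an edge $uu'$ lying in $f$ sum to $\omega(uu')$. The isolated edges are trivially balanced.

As long as the split graph is disconnected, we identify two copies of the same vertex lying in different components. Such copies exist because $P$ is connected. The graph stays balanced, because we may first add $1$ to all labels in one component. Let $P^*$ be the resulting connected graph. Let $Y$ be the set of elements that have at least two copies in some $P^*$. Then $P-Y$ is a subgraph of $P^*$, and so it is balanced. Counting the vertices of the graphs $P^*$ as above, we get
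\begin{equation}\label{eq:KY}
n+K+|Y|\le E-|Z|+p.
\end{equation}

\smallskip
We add twice~\eqref{eq:K} to~\eqref{eq:KY}, and apply~\eqref{eq:edges} and~\eqref{eq:XZ}:
\begin{align*}
3K+|Y|&\le3(E-n-F)+2(F-|X|)+(F-|Z|)+3p\\
&\le(n-F)+(1+\gamma_i)F+9\eta n\le(1+\gamma_{i+1})n.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:squares}]
We apply Lemma~\ref{lem:division} to $U=\cS$. Suppose that every piece independently chooses a random independent set of itself. The squares chosen by all pieces containing them form a packing, because every edge of $\Gamma(\cS)$ lies in a piece. We use two distributions.

The first is given by a linear program. It has a probability distribution on the independent sets of each piece, requires all pieces containing a square $u$ to choose it with the same probability $z_u$, and maximizes $\sum_uz_u$. The program has linear size and value at least $\nu$. Since $z^j-z^{j+1}\le1/4$ for $z\in[0,1]$ and $j\ge1$, the expected size of the packing is
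\[
\sum_uz_u^{k(u)+1}\ge\nu-\frac K4.
\]
For the second, every piece $P$ chooses one of the two color classes of the bipartite graph $P-Y$ uniformly at random. The expected size of the packing is
\[
\sum_{u\notin Y}2^{-k(u)-1}\ge\frac{|\cS|}2-\frac K4-\frac{|Y|}2.
\]
The combination of these bounds with the coefficients $5/6$ and $1/6$ equals
\[
\frac56\nu+\frac{|\cS|-(3K+|Y|)}{12}\ge\frac56\nu-\eps|\cS|.
\]
We derandomize both choices by the method of conditional expectations and return the larger packing.
\end{proof}

\section{Decomposing breakpoint graphs}\label{sec:decomp}

In this section we prove Theorem~\ref{thm:decomp}. We start with the following rule.

\begin{redrule}
If a black edge and a gray edge are parallel, then put the cycle formed by them into the decomposition and delete them, together with the vertices that become isolated.
\end{redrule}

The rule is safe. Indeed, suppose that a decomposition does not contain this cycle. The two edges lie in at most two of its cycles, and the other edges of these cycles form a nonempty breakpoint graph. So we can include the new cycle without decreasing the number of cycles.

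From now on, $B$ has no parallel edges. Let $\cC$ be the set of its cycles of length $2$, $3$, or $4$. Since the degrees are at most four, $|\cC|=\Oh(m)$. A corner is \emph{right} for a decomposition $\cD$ if it is used by $\cD$, and \emph{wrong} otherwise. A square is \emph{mixed} if it has both a right and a wrong corner.

\begin{lemma}\label{lem:twins}
For every decomposition, at least one of any two twins is mixed. Moreover, the graph on the squares in which twins are adjacent is bipartite.
\end{lemma}

\begin{proof}
Let the twins be $uvwz$ and $uvwz'$, where $uv$ is black and $z\ne z'$. They use the same corner at $v$ and corners of opposite signs at $u$. So if the corners of one of them at $u$ and $v$ are both right or both wrong, then the other is mixed.

The black edges of $B$ form paths, so they can be labeled by $0$ and $1$ in such a way that adjacent ones get different labels. The black edges of the twins are $uv,wz$ and $uv,wz'$. Hence the sums of the labels of the two twins have different parity.
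\end{proof}

We describe a decomposition $\cD$ by the vector $y^\cD=(x,q)\in\{0,1\}^\cC\times\{0,1\}^\cC$, where $x_C=1$ if and only if $C\in\cD$, and $q_C=1$ if and only if $C$ is a mixed square. By Lemma~\ref{lem:twins}, $y^\cD$ belongs to the polytope $\Pi$ of all $(x,q)\in[0,1]^\cC\times[0,1]^\cC$ such that
\begin{align*}
\textstyle\sum_{C\ni e}x_C&\le1&&\text{for every edge }e,\\
q_S+q_{S'}&\ge1&&\text{for all twins }S,S',\\
q_C&=0&&\text{if $C$ is not a square}.
\end{align*}
For weights $g\colon\cC\to[0,2]$, a point $y=(x,q)\in\Pi$, and a cycle $A\in\cC$, we define
\[
\fee_y(A)=\frac{2\ell(A)-q_A}{4}\,g_A+\frac14\sum_{C\in\cC,\ C\sim A}x_Cg_C .
\]
The next lemma says that the fees of a locally optimal packing cover the weight of every decomposition.

\begin{lemma}\label{lem:local}
Given $g\colon\cC\to[0,2]$, one can find in polynomial time a packing $\cA\subseteq\cC$ of cycles of positive weight such that for every decomposition $\cD$,
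\[
\sum_{C\in\cD\cap\cC}g_C\le\sum_{A\in\cA}\fee_{y^\cD}(A)+\Oh(\eps m).
\]
\end{lemma}

\begin{proof}
For a packing $\cX\subseteq\cC$, let $N(\cX)$ be the set of cycles of the current packing $\cA$ that have an edge in common with a cycle of $\cX$. We start with $\cA=\emptyset$. While there is a packing $\cX$ of size at most $s$ with $g(\cX)>g(N(\cX))+\eps$, we replace $N(\cX)$ by $\cX$. Here $s=\Oh(1/\eps)$ is the bound on the number of tokens in a group defined below. The process stops after $\Oh(m/\eps)$ steps. We then drop the cycles of weight zero, and we have
\begin{equation}\label{eq:locopt}
g(\cX)\le g(N(\cX))+\eps\qquad\text{for every packing $\cX\subseteq\cC$ with }|\cX|\le s.
\end{equation}

Fix $\cD$ and let $y^\cD=(x,q)$. A cycle $A\in\cA\cap\cD$ has no conflicts in $\cA\cup\cD$, and its fee is at least $g_A$. So we disregard such cycles and consider the bipartite conflict graph between $\cA\setminus\cD$ and $(\cD\cap\cC)\setminus\cA$. Let $r_A=2\ell(A)-q_A\ge3$. The wrong corners of $A$ cut it into paths, each contained in one cycle of $\cD$. Hence $A$ has at most $r_A$ neighbors. It is sufficient to show that
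\begin{equation}\label{eq:tokens}
\sum_{C}(4-\deg(C))\,g_C\le\sum_Ar_Ag_A+\Oh(\eps m),
\end{equation}
where $C$ and $A$ range over $(\cD\cap\cC)\setminus\cA$ and $\cA\setminus\cD$, respectively. The lemma follows by adding $\sum_C\deg(C)g_C$ to both sides and dividing by four.

Give $r_A$ \emph{slots} to each $A$, and give $4-\deg(C)$ \emph{tokens} of \emph{type} $\deg(C)$ to each $C$ of degree at most three. We attach every token of $C$ to one slot of each neighbor of $C$, in such a way that different tokens of $C$ use different slots. Suppose that $A$ has $a$ neighbors of degree two and $b$ neighbors of degree three. Then $a+b\le r_A$.
\begin{itemize}
\item The tokens of each neighbor of degree one are attached to any three slots.
\item If $a\ne1$, order the neighbors of degree two cyclically. We use $a$ slots for them, each holding the first token of one neighbor and the second token of the next. The tokens of type three get $b$ other slots.
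\item If $a=1$, the two tokens of type two get two slots. If $b+2\le r_A$, the tokens of type three get $b$ other slots. Otherwise $b=r_A-1\ge2$, and we call $A$ \emph{crowded}. In this case, $A$ selects one token of type three to share a slot with a token of type two, and the other tokens of type three get the remaining slots.
\end{itemize}
Any $j$ crowded cycles have at least $2j/3$ neighbors of degree three. By Hall's theorem, the selections can be made so that no token is selected more than twice.

Now every slot holds at most two tokens of types two and three, and every such token shares at most two of its slots with another one. Thus these tokens form paths and cycles under the relation of sharing a slot. We discard $\Oh(\eps m)$ of them so that the remaining paths and cycles have at most $1/\eps$ tokens each. Call a connected component of the incidence graph of the slots and the remaining tokens a \emph{group}. A token of type one is attached to only one slot, and a slot holds at most eight tokens. Hence every group has $\Oh(1/\eps)$ tokens.

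Consider a group. For $i\in\{1,2,3,4\}$, let $\cX_i$ be the set of cycles with at least $i$ tokens in the group. Every cycle of $N(\cX_i)$ has at least $i$ slots in the group. Let each token and each slot have the weight of its owner. Summing~\eqref{eq:locopt} for $\cX_1,\ldots,\cX_4$ shows that the tokens of the group outweigh its slots by at most $4\eps$. There are $\Oh(m)$ groups, and the discarded tokens weigh $\Oh(\eps m)$. This proves~\eqref{eq:tokens}.
\end{proof}

We want to count cycles rather than to weigh them. So we look for large weights such that every fee is essentially at most one.

\begin{lemma}\label{lem:weights}
Given $y=(x,q)\in\Pi$, one can find in polynomial time weights $g\colon\cC\to[0,2]$ such that $\fee_y(C)\le1+3\eps$ whenever $g_C>0$, and
\[
\sum_{C\in\cC}x_Cg_C\ge\sum_{C\in\cC}\frac{4x_C}{3\ell(C)-q_C}-\Oh(\eps m).
\]
\end{lemma}

\begin{proof}
Consider the quadratic function $\Phi(g)=\sum_Cx_Cg_C(2-\fee_y(C))$.

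\begin{claim}\label{cl:quad}
For all $g\ge0$, we have $\Phi(g)\ge\sum_Cx_C\bigl(2g_C-\frac{3\ell(C)-q_C}{4}\,g_C^2\bigr)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:quad}]
A \emph{visit} to a vertex $v$ is a pair consisting of a cycle $C\in\cC$ and a corner of $C$ at $v$. Let $w_v^+$ and $w_v^-$ be the sums of $x_Cg_C$ over the visits to $v$ with positive and negative corners, respectively. Two conflicting cycles have a maximal common subtrail, and at each of its two ends they use corners of opposite signs. Therefore,
\[
\sum_{C}\sum_{C'\sim C}x_Cg_C\,x_{C'}g_{C'}\le\sum_vw_v^+w_v^-\le\frac14\sum_v(w_v^++w_v^-)^2.
\]
Every visit to $v$ uses one of at most two black edges, so the sum of $x_C$ over the visits to $v$ is at most $2$. By the Cauchy--Schwarz inequality, $(w_v^++w_v^-)^2$ is at most twice the sum of $x_Cg_C^2$ over these visits. A cycle $C$ makes $2\ell(C)$ visits in total. So the right-hand side above is at most $\sum_C\ell(C)x_Cg_C^2$, and the claim follows.
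\end{proof}

We put $g_C=0$ if $x_C<\eps$ and never change these weights. For the other cycles, we start with $4/(3\ell(C)-q_C)$ rounded down to a multiple of $\eps$. By Claim~\ref{cl:quad}, initially
\[
\Phi(g)\ge\sum_C\frac{4x_C}{3\ell(C)-q_C}-\Oh(\eps m).
\]
As long as possible, we take a cycle $C$ with $x_C\ge\eps$ and either increase $g_C$ by $\eps$ if $\fee_y(C)<1-3\eps$, or decrease it by $\eps$ if $g_C>0$ and $\fee_y(C)>1+3\eps$. Since $\fee_y(C)\ge\frac34g_C$, the weights stay in $[0,2]$. The conflict relation is symmetric, so $\partial\Phi/\partial g_C=2x_C(1-\fee_y(C))$. Hence each step increases $\Phi$ by at least $x_C(6\eps^2-2\eps^2)\ge4\eps^3$. As $\Phi=\Oh(m)$, the process stops after $\Oh(m/\eps^3)$ steps. At that point $|\fee_y(C)-1|\le3\eps$ for all cycles of positive weight. In particular, $\Phi(g)\le(1+3\eps)\sum_Cx_Cg_C$, which gives the required bound.
\end{proof}

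Lemma~\ref{lem:weights} values a square $S$ at $2/3+\psi(q_S)$, where
\[
\psi(q)=\frac4{6-q}-\frac23 .
\]
This surplus pays for the removal of twins.

\begin{lemma}\label{lem:cover}
Given $(x,q)\in\Pi$, one can find in polynomial time a family $\cS$ of squares without twins such that
\[
\sum_{S\in\cS}x_S\ge\sum_{S\text{ a square}}x_S\Bigl(1-\frac{33}4\psi(q_S)\Bigr).
\]
\end{lemma}

\begin{proof}
The function $\psi$ is nonnegative, increasing, and convex on $[0,1]$. Thus, for twins $S$ and $S'$, we have $\psi(q_S)+\psi(q_{S'})\ge2\psi(1/2)=4/33$. In other words, the numbers $\frac{33}4\psi(q_S)$ form a fractional vertex cover of the graph of twins. This graph is bipartite by Lemma~\ref{lem:twins}. Hence a vertex cover of minimum $x$-weight can be found in polynomial time, and its weight is at most $\frac{33}{4}\sum_Sx_S\psi(q_S)$. We let $\cS$ be its complement.
\end{proof}

Lemmas~\ref{lem:squares} and~\ref{lem:local} compare our packings with an actual decomposition, whereas Lemmas~\ref{lem:weights} and~\ref{lem:cover} refer to a fractional point. To close this gap, we show that whenever both packings are small, we can move the fractional point closer to an optimal decomposition.

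\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Let $\cD^*$ be an optimal decomposition and let $y^*=(x^*,q^*)=y^{\cD^*}$. Put $f(\ell)=\alpha-(\alpha-1)\ell$, so that
\[
f(2)=\frac{130}{189},\qquad f(3)=\frac{71}{189},\qquad f(4)=\frac{12}{189}.
\]
Let $V=\sum_{C\in\cC}f(\ell(C))x^*_C$. It is sufficient to find a packing of size at least $V-\Oh(\eps m)$. Indeed, $\ell-f(\ell)=\alpha(\ell-1)$, and $\ell\le\alpha(\ell-1)$ for $\ell\ge5$. Hence $m-V\le\alpha\cdot\opt(B)$, and any decomposition extending the packing has cost at most $\alpha\cdot\opt(B)+\Oh(\eps m)$.

The number $V$ is a multiple of $1/189$ in $[0,m]$. We try all these values and keep the largest packing found, so we may assume that $V$ is known. Let $\Pi_V$ be the set of points of $\Pi$ with $\sum_Cf(\ell(C))x_C\ge V$. It contains $y^*$.

The algorithm works in rounds and maintains a point $y=(x,q)\in\Pi_V$, which is initially arbitrary. In a round, it computes weights $g$ from $y$ by Lemma~\ref{lem:weights}, and a packing $\cA$ from $g$ by Lemma~\ref{lem:local}. It also computes a family $\cS$ from $y$ by Lemma~\ref{lem:cover}, and a packing $\cA'$ from $\cS$ by Lemma~\ref{lem:squares}. With these objects fixed, consider the following affine function of $\bar y=(\bar x,\bar q)$:
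\[
\Lambda(\bar y)=\frac{55}{63}\Bigl(\sum_{C\in\cC}\bar x_Cg_C+\sum_{A\in\cA}\bigl(1-\fee_{\bar y}(A)\bigr)\Bigr)+\frac8{63}\cdot\frac56\sum_{S\in\cS}\bar x_S .
\]
By Lemmas~\ref{lem:local} and~\ref{lem:squares},
\begin{equation}\label{eq:upper}
\Lambda(y^*)\le\frac{55}{63}|\cA|+\frac8{63}|\cA'|+\Oh(\eps m).
\end{equation}
On the other hand, the cycles of $\cA$ have positive weights, so Lemmas~\ref{lem:weights} and~\ref{lem:cover} give
\[
\Lambda(y)\ge\frac{55}{63}\sum_{C\in\cC}\frac{4x_C}{3\ell(C)-q_C}+\frac8{63}\cdot\frac56\sum_{S\text{ a square}}x_S\Bigl(1-\frac{33}4\psi(q_S)\Bigr)-\Oh(\eps m).
\]
Since $\frac8{63}\cdot\frac56\cdot\frac{33}4=\frac{55}{63}$, the terms with $\psi$ cancel. The coefficient of $x_C$ for $\ell(C)=2,3,4$ is, respectively,
\[
\frac{55}{63}\cdot\frac23+\frac8{63}\cdot\frac56=f(2),\qquad
\frac{55}{63}\cdot\frac49=\frac{220}{567}>f(3),\qquad
\frac{55}{63}\cdot\frac13>f(4).
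\]
Therefore,
\begin{equation}\label{eq:lower}
\Lambda(y)\ge V-\Oh(\eps m).
\end{equation}
By~\eqref{eq:upper} and~\eqref{eq:lower}, either one of $\cA$ and $\cA'$ has size at least $V-\Oh(\eps m)$, and we call the round \emph{successful}, or $\Lambda(y)-\Lambda(y^*)\ge\eps m$.

The round ends with a step of projected gradient descent. Let $p$ be the gradient of $\Lambda$. Every cycle of $\cC$ conflicts with at most eight cycles of $\cA$, so all coordinates of $p$ are $\Oh(1)$. Thus $\|p\|^2\le c_0m$ for an absolute constant $c_0$. We replace $y$ by the point $y'$ of $\Pi_V$ nearest to $y-(\eps/c_0)p$ in the Euclidean norm. This projection does not increase the distance to $y^*$. So if the round is not successful, then
\[
\|y'-y^*\|^2\le\|y-y^*\|^2-\frac{2\eps}{c_0}\langle p,y-y^*\rangle+\frac{\eps^2}{c_0^2}\|p\|^2\le\|y-y^*\|^2-\frac{\eps^2m}{c_0}.
\]
Initially $\|y-y^*\|^2=\Oh(m)$. Hence one of the first $\Oh(1/\eps^2)$ rounds is successful, and we run this many rounds. Each projection is a convex quadratic program and the number of rounds is constant, so the algorithm is polynomial. Rescaling $\eps$ completes the proof.
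\end{proof}

\section{Approximation for \probWS}\label{sec:whitney}

Let $(G,H,\varphi)$ be an instance of \probWS. We apply Proposition~\ref{prop:tutte} and orient the edges of $G$ and of $H$ arbitrarily. For $t\in W_{\ge3}$, let $E_t=\{e_z: z\in N_T(t)\}$. A $\varphi$-isomorphism of $G_t$ to $H_t$ is unique if it exists. Its \emph{pattern} is the vector in $\{+,-\}^{E_t}$ that records which edges of $E_t$ it maps preserving the orientation.

We define $d_t(s)$ for $s\in\{+,-\}^{E_t}$. If $G_t$ is $3$-connected, then $d_t(s)=0$ for the pattern of the $\varphi$-isomorphism, and $d_t(s)=\infty$ for all other $s$. If $G_t$ is a cycle, then a \emph{reversal} takes out a subpath, together with the orientations of its edges, and puts it back the other way around. In this case, $d_t(s)$ is the minimum number of reversals after which there is a $\varphi$-isomorphism to $H_t$ with the pattern $s$.

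\begin{lemma}\label{lem:formula}
The minimum number of Whitney switches that make $G$ $\varphi$-isomorphic to $H$ equals the minimum, over all choices of patterns $(s_t)_{t\in W_{\ge3}}$, of
\begin{equation}\label{eq:formula}
\sum_{t\in W_{\ge3}}d_t(s_t)+\bigl|\{z\in W_2:\text{the signs $s_t(e_z)$ for $t\in N_T(z)$ are not all equal}\}\bigr|.
\end{equation}
Moreover, given patterns and any reversals realizing them, one can construct in polynomial time a solution with at most one switch for each reversal and one for each node $z$ counted in~\eqref{eq:formula}.
\end{lemma}

\begin{proof}
Let every $G_t$ carry its own oriented copy of each edge of $E_t$. Initially, all copies of $e_z$ point in the same direction. By Proposition~\ref{prop:tutte}(iii), there are two kinds of switches. A switch at the ends of $e_z$ leaves every $G_t$ unchanged and turns some copies of $e_z$ relative to the others. Any nonempty proper subset of the copies can be turned in this way. A switch at two nonadjacent vertices of a cycle $G_t$ is a reversal of this cycle. It changes neither the other graphs $G_{t'}$ nor the relative directions of any copies. The current graph is $\varphi$-isomorphic to $H$ if and only if every $G_t$ is $\varphi$-isomorphic to $H_t$ and these isomorphisms agree on the ends of every $e_z$. The latter means that two copies of $e_z$ point in the same direction exactly when the corresponding patterns agree on $e_z$.

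Given a solution, take the patterns at its end. The solution contains at least $d_t(s_t)$ switches of the second kind in each cycle $G_t$, and a switch of the first kind for each $z$ counted in~\eqref{eq:formula}. This proves the lower bound.

Conversely, suppose that patterns and reversals are given. Reversing a path has the same effect as reversing the complementary path. If both have at least two edges, then the reversal is a switch of the second kind. Reversing a single edge $e_z$, while keeping the relative directions of its copies, is achieved by a switch at its ends. Reversing any other single edge does not change the undirected graph. After all reversals are performed, one switch for each $z$ counted in~\eqref{eq:formula} completes the transformation.
\end{proof}

We are ready to prove Theorem~\ref{thm:main}, which we restate.

\medskip
\noindent\textbf{Theorem~\ref{thm:main}.}
\emph{\probWS and \probRS admit deterministic polynomial-time $\frac{21}{16}$-approximation algorithms.}

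\begin{proof}
Since $\alpha<21/16$, the claim for \probRS follows from Theorem~\ref{thm:reversals}. For \probWS, we approximate the minimum of~\eqref{eq:formula}.

We first describe an exact recurrence. Root $T$ at a node of $W_{\ge3}$. For $t\in W_{\ge3}$ with parent $z$, let $F_t(a)$ be the minimum contribution of the subtree of $t$ to~\eqref{eq:formula} subject to $s_t(e_z)=a$. For $z\in W_2$ with parent $t$, define $F_z(a)$ in the same way for the subtree of $z$. At the root, the argument $a$ is omitted. With sums over the children, we have
\[
F_z(a)=\min\Bigl\{\sum_tF_t(a),\ 1+\sum_t\min F_t\Bigr\}.
\]
If $G_t$ is $3$-connected, then its pattern is forced and $F_t$ is obtained directly. If $G_t$ is a cycle, then changing one sign changes $d_t$ by at most one. So for each child $z$ we may require $s_t(e_z)$ to minimize $F_z$, and
\[
F_t(a)=d_t^a+\sum_z\min F_z,
\]
where $d_t^a$ is the minimum of $d_t(s)$ over the patterns that satisfy these requirements and have the sign $a$ on the edge of the parent. Each requirement either prescribes a sign or leaves it free. Since reversing a path and reversing its complement are equivalent, we may assume that one fixed edge with a prescribed sign is never moved. If there is no such edge, we try both signs of an arbitrary edge. Cutting the cycle at this edge shows that $d_t^a$ is the reversal distance of a partially signed permutation, or the smaller of two such distances.

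We cannot compute large values $d_t^a$ exactly, so we modify the problem while processing $T$ from the leaves. At a cycle $G_t$, we test by brute force whether $d_t^+\le1/\eps$. If so, we compute $d_t^+$ and $d_t^-$ exactly. Otherwise we call $t$ \emph{heavy} and add the constraint $a=+$, that is, we put $F_t(-)=\infty$. At the root, the same test is applied to its single value and no constraint is needed. In the modified recurrence, every finite value at a node is a known nonnegative integer plus the sum of $d_t^+$ over the heavy nodes of its subtree. This sum cancels in all comparisons. Hence all choices made by the recurrence can be determined in polynomial time.

Let $k$ be the minimum of~\eqref{eq:formula}, let $k'$ be the minimum under the added constraints, and let $j$ be the number of heavy nodes. Changing one sign in the pattern of a cycle changes~\eqref{eq:formula} by at most two, so $k'\le k+2j$. Every heavy node contributes more than $1/\eps$ to $k'$, so $j\le\eps k'$. Thus $k'\le k/(1-2\eps)$. We sort the permutations of the heavy nodes by Theorem~\ref{thm:reversals} and those of the other nodes optimally. By Lemma~\ref{lem:formula}, this gives a solution with at most
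\[
(\alpha+\eps)k'\le\frac{\alpha+\eps}{1-2\eps}\,k\le\frac{21}{16}\,k
\]
switches, provided that $\eps$ is small enough.
\end{proof}

\section{Conclusion}\label{sec:concl}

We proved that \probWS and \probRS can be approximated within the factor $21/16$. This is still far from the lower bound of Berman and Karpinski~\cite{BK99}, and determining the approximation threshold remains open. The reductions of Sections~\ref{sec:reversals} and~\ref{sec:whitney} do not depend on the value of $\alpha$, so every improvement of Theorem~\ref{thm:decomp} transfers to both problems.

In our analysis, the bottleneck is formed by the squares, and more specifically by the removal of twins. Does Lemma~\ref{lem:squares} hold for arbitrary families of squares? If an edge lies in three squares, then the squares no longer tile a surface, and our counting argument does not apply. More ambitiously, is there a $5/4$-approximation? This is the best ratio that could be obtained by counting only cycles of length at most four.

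Finally, our algorithms rely on brute force over pieces whose size is a very large constant. It would be interesting to obtain a ratio below $11/8$ by an algorithm that is efficient in practice.

\end{document}
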